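\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\renewcommand{\thesection}{\arabic{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\de{{\rm d}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\sH{{\sf H}}
\def\sJ{{\sf J}}
\def\alg{{\sf Alg}}
\def\rls{{\sf Rls}}
\def\sign{{\rm sign}}
\def\supp{{\rm supp}}
\def\tr{{\rm Tr}}
\def\KL{{\rm KL}}
\def\Topt{T_{\rm opt}}
\def\tm{\theta_{\min}}
\def\rmin{\rho_{\min}}
\def\rmax{\rho_{\max}}
\def\eps{\epsilon}
\def\hQ{\widehat Q}
\def\hG{\widehat G}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Optimal Support Recovery for the Drift of High-Dimensional Linear Diffusions}
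\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $p$-dimensional linear stochastic differential equation is observed for a time $T$, and we want the signed support of its drift matrix. Each row has at most $k$ non-zero entries, of size at least $\tm$, and the damping rates lie in $[\rmin,\rmax]$. We give a polynomial-time estimator that succeeds for $T$ of order $(\rmax\tm^{-2}+k^2\rmin^{-1})\log p$, with no irrepresentability condition. A second estimator, of cost $p^{O(k)}$, does not depend on the mixing time at all. The leading term is optimal. For weak interactions the minimax sample-complexity is $(12+8\sqrt2+o(1))\rmax\tm^{-2}\log p$. For graph Laplacians with mass $m$ it is of order $(k+m)\log p$, whereas $\ell_1$-regularized least squares needs time at least of order $m^{-2}\log p$ as $m\to0$. This answers a question of Bento and Ibrahimi.
\end{abstract}

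\section{Introduction}

Let $x(t)\in\R^p$ be a stationary solution of the stochastic differential equation (SDE)
\begin{equation}\label{eq:model}
\de x(t)=\Theta^0x(t)\,\de t+\de b(t),
\end{equation}
where $b$ is a standard Brownian motion and $\Theta^0=(\theta^0_{ij})$ is an unknown sparse matrix. The signs of its entries tell which coordinates excite or inhibit which others. We want to recover $\sign(\Theta^0)$ from the path $X_0^T=\{x(t):0\le t\le T\}$.

As in Bento and Ibrahimi \cite{BI}, the sample-complexity of an estimator $\alg$ on a class $\cA$ is
\[
T_{\alg}(\cA)=\sup_{\Theta^0\in\cA}\inf\big\{T_0:\ \P\{\alg(X_0^T)=\sign(\Theta^0)\}\ge1-\delta\text{ for all }T\ge T_0\big\}.
\]
We write $\Topt(\cA)$ for its infimum over all estimators. These may be randomized and may use the parameters of the class.

The main theorem of \cite{BI} concerns regularized least squares, $\rls(\lambda)$, which estimates row $r$ by minimizing
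\begin{equation}\label{eq:rls}
\frac1{2T}\int_0^T\<\beta,x\>^2\de t-\frac1T\int_0^T\<\beta,x\>\,\de x_r+\lambda\|\beta\|_1 .
\end{equation}
It assumes that the stationary covariance satisfies a restricted convexity condition with constant $C_{\min}$ and an irrepresentability condition with margin $\alpha$. It then gives
\begin{equation}\label{eq:BI}
T_{\rls(\lambda)}\le\frac{2\cdot10^4\,k^2(k\rmin^{-2}+\tm^{-2})}{\alpha^2\rmin C_{\min}^2}\log\frac{4pk}\delta .
\end{equation}
Here $k$ is the row sparsity, $\tm$ is the smallest non-zero entry, and $1/\rmin$ bounds the mixing time. The lower bound of \cite{BI} has the same order in $p$. The right dependence on $k$ and on the mixing time was left undetermined.

We show that the leading term of the sample-complexity involves none of $\alpha$, $C_{\min}$ and the mixing time, and no power of $k$. It is set by the \emph{largest} damping rate. Two obstacles have to be overcome.
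\begin{enumerate}
\item[$(i)$] Thresholding an estimate that is accurate in $\ell_2$ loses a factor $k$, so single entries must be estimated. The usual remedy is debiasing with an approximate inverse of the empirical covariance. Such an inverse depends on the future of the noise.
\item[$(ii)$] If $T$ is shorter than the mixing time, the empirical covariance does not concentrate.
\end{enumerate}

\subsection{Instrumented regression}\label{sec:instr}

Both of our estimators use the following construction. Fix a unit vector $v$; the target is $\<v,\Theta^0_r\>$. Cut $[0,T]$ into $n$ windows $I_i=((i-1)h,ih]$. At the start of window $i$, choose a unit vector $u_i$ as a function of the past. The \emph{instrument} is $w(t)=\<u_i,x(t)\>$ until the integral of $w^2$ over this window reaches a budget $B$. It is zero for the rest of the window. We may also switch it off at an earlier stopping time. Put
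\[
\tau_i=\int_{I_i}w^2\de t,\qquad g_i=\tau_iv-\int_{I_i}w\,x\,\de t,\qquad \tau=\sum_{i\le n}\tau_i,\qquad G=\sum_{i\le n}g_i .
\]
Given any pilot estimate $\beta$ of $\Theta_r^0$, our statistic is $\Psi(\beta)=\tau^{-1}(\int_0^Tw\,\de x_r+\<G,\beta\>)$. By \eqref{eq:model},
\begin{equation}\label{eq:decomp}
\Psi(\beta)=\<v,\Theta^0_r\>+\frac1\tau\int_0^Tw\,\de b_r+\frac1\tau\<G,\beta-\Theta^0_r\>.
\end{equation}
The middle term is a normalized martingale. We will show that $\tau$ is essentially at least $T/(2\rmax)$, \emph{whatever} the directions $u_i$. They are therefore free to be used against the last term. The key fact is that, on every path,
\begin{equation}\label{eq:blackwell}
\<u_i,g_i\>=\tau_i(\<u_i,v\>-1)\le0 .
\end{equation}
This is Blackwell's approachability condition \cite{Bl}. If $u_i$ points along the gradient of a potential at $g_1+\dots+g_{i-1}$, that potential does not increase to first order. An exponential potential gives our polynomial-time estimator, and a quadratic one gives the mixing-free estimator.

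\section{Main Results}

\noindent\textbf{Upper bounds.} We give two estimators for general, non-symmetric drifts. Their bounds have the same leading term.

\noindent\textbf{Lower bounds.} This term is optimal up to an absolute factor, and its constant is exact for weak interactions.

\noindent\textbf{Laplacians.} We find the order of the sample-complexity for every mass and degree, and show that $\rls$ does not attain it.

Section \ref{sec:ext} shows that the leading term alone is not always sufficient and lists what remains open. The proofs are in the appendix.

\subsection{Notation}

The transpose of $M$ is $M^*$, its $r$-th row is $M_r$, its operator norm is $\|M\|_2$ and its largest absolute entry is $\|M\|_{\max}$. The order $\preceq$ is the semidefinite order, and $\|a\|_M^2=\<a,Ma\>$. We write $f\asymp g$ if $f/g$ lies between two positive absolute constants. Throughout, $2\le k\le p$ and $0<\delta\le1/4$. We set
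\[
\sH=\log\frac p\delta,\qquad \sH_0=\log\frac{32p^2}\delta,\qquad \sH_1=\log\frac{32pk}\delta .
\]
Running times count an integral of the path, or the hitting time of such an integral, as one operation. ``Polynomial'' means polynomial in $p$ and in the number of windows.

\subsection{Sample complexity for sparse linear SDEs}

For $0<\tm,\rmin\le\rmax$, let $\cA=\cA(k,p,\tm,\rmin,\rmax)$ consist of the $\Theta\in\R^{p\times p}$ such that
\begin{itemize}
\item[$(i)$] every row has at most $k$ non-zero entries;
\item[$(ii)$] every non-zero entry has absolute value at least $\tm$;
\item[$(iii)$] $\rmin I\preceq-(\Theta+\Theta^*)/2\preceq\rmax I$.
\end{itemize}
The class studied in \cite{BI} is the union of these classes over $\rmax$. The antisymmetric part of $\Theta$ may be arbitrarily large. Define
\[
T_\star(\rho)=\frac{4\rho}{\tm^2}\Big(\sqrt{\sH_0}+\sqrt{\sH_1}\Big)^2\ \asymp\ \frac{\rho}{\tm^2}\log\frac p\delta .
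\]

\begin{theorem}\label{th:poly}
For every $\eps>0$ there are a constant $C_\eps$ and a polynomial-time estimator with
\[
T_\alg(\cA)\le(1+\eps)\,T_\star(\rmax)+C_\eps\,\frac{k^2}{\rmin}\log\frac p\delta .
\]
\end{theorem}

\begin{theorem}\label{th:free}
For every $\eps>0$ there are a constant $C_\eps$ and a randomized estimator, whose running time is $p^{O(k)}$ times a polynomial, with
\[
T_\alg(\cA)\le(1+\eps)\,T_\star(\rmax)+C_\eps\,\frac{\sqrt k\log(p/\delta)+k\log k}{\tm}.
\]
Neither the estimator nor the bound involves $\rmin$.
\end{theorem}

\begin{remark}
Theorem \ref{th:poly} drops both assumptions behind \eqref{eq:BI}. The stationary covariance satisfies $Q\preceq I/(2\rmin)$, so $2\rmin C_{\min}\le1$. Hence the $\tm$-free term of \eqref{eq:BI} is at least of order $k^3\rmin^{-1}\sH$, against $k^2\rmin^{-1}\sH$ here. For symmetric $\Theta$ we have $C_{\min}\|\Theta_r\|_2^2\le\|\Theta_r\|_Q^2=|\theta_{rr}|/2$, so $\|\Theta\|_2\le\sqrt k/(2C_{\min})$. Then the $\tm^{-2}$ term also improves, by at least the order $k^{3/2}$. For non-symmetric $\Theta$ we do not claim a comparison matrix by matrix, since \eqref{eq:BI} does not involve $\rmax$. By the next theorem, a bound valid on all of $\cA$ must involve it.
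\end{remark}

\begin{theorem}\label{th:lower}
$(a)$ For all values of the parameters, $\Topt(\cA)\ge\frac12\rmax\tm^{-2}\log(p/\delta)$.

$(b)$ If $p\to\infty$, $\tm/\rmax\to0$ and $\rmin\le\rmax-\tm$, then
\[
\Topt(\cA)\ge(12+8\sqrt2-o(1))\,\rmax\tm^{-2}\log p .
\]
\end{theorem}

For $L\ge2\tm$, let $\cB=\cB(k,p,\tm,L)$ consist of the matrices that satisfy $(i)$, $(ii)$, $\Theta+\Theta^*\prec0$ and $\|\Theta\|_2\le L$. This class contains matrices with arbitrarily long mixing times.

\begin{corollary}\label{cor:main}
$(a)$ If $k\log k\le(L/\tm)\log(p/\delta)$, then
\begin{equation}\label{eq:clean}
\Topt(\cB)\asymp\frac L{\tm^2}\log\frac p\delta .
\end{equation}
In particular, \eqref{eq:clean} holds for all $k,\tm,L$ once $p$ is large. If $L$ also bounds the $\ell_1$ norms of the rows and columns, it holds for every $p$.

$(b)$ Let $\delta$ be fixed, $p\to\infty$, $k=p^{o(1)}$, $k\tm/\rmax\to0$ and $\rmin\le\rmax-\tm$. Then
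\[
\Topt(\cA)=(12+8\sqrt2+o(1))\,\frac{\rmax}{\tm^2}\log p .
\]
This is attained in polynomial time if also $k^2\tm^2=o(\rmin\rmax)$.
\end{corollary}
\begin{proof}
$(a)$ A row of a matrix in $\cB$ has at most $L^2/\tm^2$ non-zero entries. So Theorem \ref{th:free} applies with $\rmax=L$ and $\sqrt k\le L/\tm$. Under the $\ell_1$ bound we may take $k\le\min\{p,L/\tm\}$. The matrices used to prove Theorem \ref{th:lower}$(a)$ with $\rmax=L/2$ lie in both classes.

$(b)$ Here $T_\star(\rmax)=(4(\sqrt2+1)^2+o(1))\rmax\tm^{-2}\log p$, and the additive terms are of smaller order.
\end{proof}

\subsection{Learning the Laplacian of a graph}

For symmetric drifts, the optimal rate can be reached in polynomial time at any mixing time.

\begin{theorem}\label{th:sym}
Consider the symmetric negative definite matrices whose rows have $\ell_1$ norm at most $L$, and whose non-zero off-diagonal entries have size at least $\tm\le L$. On this class a polynomial-time estimator has $T_\alg\le CL\tm^{-2}\log(p/\delta)$, with $C$ absolute.
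\end{theorem}

For $m>0$ and $2\le k<p$, let $\cA^{(L)}$ consist of the matrices $-mI+\Delta^{\mathcal G}$. Here $\mathcal G$ is a graph on $p$ vertices with degrees at most $k$, and $\Delta^{\mathcal G}$ is its adjacency matrix minus its degree matrix. For $m<k$, the bounds of \cite{BI} place $T_\rls$ between $C_1\log p$ and $C_2m^{-5}\log p$. That paper asks what happens as $m\to0$.

\begin{theorem}\label{th:lap}
$(a)$ For all $m$, $k$, $p$ and $\delta$, we have $\Topt(\cA^{(L)})\asymp(k+m)\log(p/\delta)$. The upper bound is attained in polynomial time.

$(b)$ There are absolute constants $c,p_0>0$ such that, for $p\ge p_0$,
\[
\liminf_{m\to0}\ m^2\,T_{\rls(\lambda)}(\cA^{(L)})\ge c\log p .
\]
This holds even if $\lambda\ge0$ is chosen for each row as a function of the data.
\end{theorem}

Thus $T_\rls$ does diverge as $m\to0$, but the divergence is due to the method and not to the problem.

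\section{Related work}

The problem and the bound \eqref{eq:BI} come from \cite{BIM10,BIM11,BI}. Later work on sparse Ornstein--Uhlenbeck drifts mostly concerns $\ell_1$ and Frobenius errors of the Lasso, Dantzig and Slope estimators \cite{GM,CMP,DS,DJ}. These bounds need no irrepresentability and some are minimax optimal in those norms. They rely on mixing, and thresholding them costs a factor of the sparsity. Sign consistency of the adaptive Lasso is proved in \cite{GM,MPP}. For discrete time, see \cite{BM}, and \cite{FMS} for support recovery under incoherence.

Vu, Lokhov and Vuffray \cite{VLV} estimate a \emph{symmetric} discrete-time transition matrix entrywise from $O(\log p)$ steps, by the method of moments. Their bound grows as the inverse fourth power of the spectral gap. Theorem \ref{th:sym} carries their idea to continuous time and removes the gap. Theorems \ref{th:poly} and \ref{th:free} use a different method.

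Small-ball estimates as a substitute for mixing are due to Simchowitz et al.\ \cite{SMTJR}. Lemma \ref{lem:ball} is a version with the sharp constant. Gaussian graphical models have recently been learned from Glauber dynamics without mixing \cite{SWMM,TD}. There the dynamics is reversible and the bounds carry powers of the degree. Letting candidate supports compete in pairs, as in Theorem \ref{th:free}, is an idea from \cite{MVL,TD}. The form $\sqrt{\sH_0}+\sqrt{\sH_1}$ is familiar from the Gaussian sequence model \cite{BNST}.

The work closest to our method is the debiasing of adaptively collected data with predictable weights, by Deshpande, Mackey, Syrgkanis and Taddy \cite{DMST} and by Deshpande, Javanmard and Mehrabi \cite{DJM}. Identity \eqref{eq:decomp} is of their type. The weights of \cite{DJM} come from an $\ell_1$-constrained approximate inverse of the covariance, and the analysis assumes a sparse precision matrix. What is new here is the choice of weights through \eqref{eq:blackwell}, which needs no such inverse. We also borrow the potentials of \cite{CMS,CCG}, the Dantzig program \cite{CT}, the method of mixtures \cite{APS}, and the use of randomization to limit dependence on the data \cite{Dw}.

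\section{Extensions}\label{sec:ext}

\subsection{Entrywise estimation and non-stationary paths}

Drop condition $(ii)$ and let $T\ge C_\eps k^2\rmin^{-1}\sH$. The proof of Theorem \ref{th:poly} then gives, with probability $1-\delta$,
\[
\|\widehat\Theta-\Theta^0\|_{\max}\le(1+\eps)\sqrt{4\rmax\sH_0/T}.
\]
The proof of Theorem \ref{th:free} works for every initial state $x(0)$ and allows $\rmin=0$.

\subsection{The leading term is not always enough}

One might expect \eqref{eq:clean} to hold with no condition on $k$. It does not. Slow oscillators with unknown weak couplings can imitate an edge.

\begin{theorem}\label{th:mimic}
There are absolute constants $c,k_0>0$ with the following property. If $p\ge k\ge k_0$, $\rmax\ge6\tm$ and $\rmin$ is small enough, then $\Topt(\cA)\ge c\,k^{3/4}/\tm$. The same bound holds for $\Topt(\cB)$ if $L\ge3\sqrt k\,\tm$.
\end{theorem}

For $p=k$, $L=3\sqrt k\,\tm$ and fixed $\delta$, the right side of \eqref{eq:clean} is only of order $\sqrt k\log k/\tm$.

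Three questions remain open. The $p$-free term lies between $k^{3/4}$ and $k\log k$, and we have not closed this gap. We have no lower bound matching the term $\sqrt k\log(p/\delta)/\tm$ when $\rmax\ll\sqrt k\,\tm$. Finally, for non-symmetric drifts with unbounded $k$, we reach the optimal rate in polynomial time only when $k^2\tm^2=O(\rmin\rmax)$.

\appendices

\section{Proofs of the upper bounds on the sample-complexity}

We write $\Theta=\Theta^0$. For $\rho\ge\rmax$, the process $\sqrt\rho\,x(t/\rho)$ solves \eqref{eq:model} with drift $\Theta/\rho$. This multiplies $T$ by $\rho$ and divides $\tm$ and $\rmin$ by $\rho$, so it preserves our statements. In the proofs of Theorems \ref{th:poly} and \ref{th:free} we therefore assume
\begin{equation}\label{eq:norm}
-2I\preceq\Theta+\Theta^*\preceq0 .
\end{equation}
We take $\eps\le1/100$ and prove those theorems with $1+40\eps$ in place of $1+\eps$. In these proofs the constants $C,c>0$ depend only on $\eps$. Put
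\[
h=\frac4{\eps^2}\log\frac2\eps,\qquad B=\frac{(1-\eps)h}2,\qquad \tau_0=(1-3\eps)nB .
\]
We always have $T\ge h/\eps$, and we round $T$ down to $nh$. Define
\[
\lambda_0=\sqrt{2\sH_0/\tau_0},\qquad \lambda_1=\sqrt{2\sH_1/\tau_0},\qquad
\kappa=\frac{\tm\sqrt{\sH_0}}{\sqrt{\sH_0}+\sqrt{\sH_1}} .
\]
Note that $\sH_1\le\sH_0\le2\sH_1$. If $T\ge(1+40\eps)T_\star(1)$ before rounding, then $2\tau_0\ge(1-5\eps)(1+40\eps)T_\star(1)$, and so
\begin{equation}\label{eq:margin}
(1+12\eps)\lambda_0<\kappa,\qquad(1+12\eps)\lambda_1<\tm-\kappa .
\end{equation}

\subsection{Technical lemmas}

Let $Z$ be a centered Gaussian element of a Hilbert space with $\E\|Z\|^2\le\sigma^2$. Jensen's inequality gives $\E\exp(\|Z\|^2/4\sigma^2)\le\sqrt2$, so
\begin{equation}\label{eq:gauss}
\P\{\|Z\|>z\}\le2e^{-z^2/4\sigma^2}.
\end{equation}
For an adapted instrument, $\exp(\pm z\int w\,\de b_r-z^2\tau/2)$ has mean at most one. Hence, for either sign,
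\begin{equation}\label{eq:mart}
\P\Big\{\pm\frac1\tau\int_0^Tw\,\de b_r\ge z,\ \tau\ge\tau_0\Big\}\le e^{-z^2\tau_0/2}.
\end{equation}

\begin{lemma}\label{lem:ball}
Assume \eqref{eq:norm}. Let each $u_i$ be a unit vector determined by the path up to time $(i-1)h$. With probability at least $1-e^{-cT}$, at least $(1-2\eps)n$ windows satisfy $\int_{I_i}\<u_i,x\>^2\de t\ge B$.
\end{lemma}
\begin{proof}
Fix $x(0)$ and a unit vector $u$, and let $s=2\eps+\eps^2$. The Riccati equation
\[
\dot\Pi=\Theta^*\Pi+\Pi\Theta-\Pi^2+s\,uu^*,\qquad\Pi(0)=0,
\]
has a global solution $\Pi(t)\succeq0$, namely the value matrix of a linear-quadratic control problem. Let $\pi=\tr\,\Pi$. By It\^o's formula,
\[
\exp\Big(-\frac12\|x(t)\|^2_{\Pi(h-t)}-\frac12\int_0^{h-t}\pi-\frac s2\int_0^t\<u,x\>^2\Big),\qquad 0\le t\le h,
\]
is a bounded martingale. Thus $\E\exp(-\frac s2\int_0^h\<u,x\>^2)\le\exp(-\frac12\int_0^h\pi)$.

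By \eqref{eq:norm} and $\tr\,\Pi^2\le\pi^2$, we have $\dot\pi\ge s-2\pi-\pi^2$. The function $\eps(1-e^{-2t})$ satisfies the reverse inequality, so $\int_0^h\pi\ge\eps(h-\frac12)$. Markov's inequality gives
\[
\P\Big\{\int_0^h\<u,x\>^2<B\Big\}\le\exp\Big(\frac{sB}2-\frac{\eps h}2+\frac\eps4\Big)\le2e^{-\eps^2h/4}=\eps .
\]
By the Markov property, each window fails with conditional probability at most $\eps$. By the Azuma--Hoeffding inequality, more than $2\eps n$ windows fail with probability at most $e^{-2\eps^2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:poly}}

Rescale with $\rho=\rmax$, so that $\rmin\le1$. Let $\eta=c_1\rmin/k$, where $c_1$ is a small constant. For a target $v$, a coordinate $l\in\{1,\dots,p\}$ and $\sigma=\pm1$, define
\[
W_i(l,\sigma)=\exp\sum_{i'\le i}\big(\sigma\eta g_{i',l}-\eta^2g_{i',l}^2\big).
\]
Let $u_i$ be the unit vector along $(W_{i-1}(l,+)-W_{i-1}(l,-))_{l\le p}$, or $u_i=v$ if this vector vanishes. Run this construction for each $v=e_j$, and call the results $w^{(j)},\tau^{(j)},G^{(j)}$.

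\begin{proposition}\label{prop:linf}
If $T\ge Ck^2\sH/\rmin$, then with probability at least $1-\delta/2$ every $j$ satisfies $\tau^{(j)}\ge\tau_0$ and $\|G^{(j)}\|_\infty\le\eps\tau_0/k$.
\end{proposition}
\begin{proof}
The bound on $\tau^{(j)}$ follows from Lemma \ref{lem:ball} and a union bound. Fix $j$ and let $\Phi_i=\sum_{l,\sigma}W_i(l,\sigma)$.

For all real $y$ we have $e^{y-y^2}\le1+y+2(|y|-\frac14)_+$. Indeed, $e^{y-y^2}\le1+y$ for $y\ge-\frac12$, and for $y<-\frac12$ the right side exceeds $1$. With \eqref{eq:blackwell}, this gives
\begin{equation}\label{eq:pot}
\Phi_i\le\Phi_{i-1}+2\sum_{l,\sigma}W_{i-1}(l,\sigma)\big(\eta|g_{i,l}|-\tfrac14\big)_+ .
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{eq:gil}
|g_{i,l}|\le B+\sqrt B\,\|x_l\|_{L^2(I_i)} .
\end{equation}

The two factors in the sum in \eqref{eq:pot} are dependent. We separate them according to the age of the noise. Extend $b$ to negative times, so that $x(t)=\int_{-\infty}^te^{(t-t')\Theta}\de b(t')$. Let $K=\lceil1/\rmin\rceil$ and $i_s=i-1-(s+1)K$. On $I_i$ write $x=\sum_{s\ge0}x^{(s)}$. Here $x^{(0)}$ collects the noise after time $i_0h$, and for $s\ge1$ the term $x^{(s)}$ collects the noise in $(i_sh,i_{s-1}h]$.

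We have $\|e^{t\Theta}\|_2\le e^{-\rmin t}$ and $Kh\ge1/\rmin$. So $\zeta_s=\eta\sqrt B\,\|x^{(s)}_l\|_{L^2(I_i)}$ satisfies
\[
\E\zeta_s^2\le\nu e^{-2s},\qquad \nu:=\frac{\eta^2Bh}{2\rmin}.
\]
Take $c_1$ so small that $\eta B\le1/8$ and $K\nu\le1/1024$. Then \eqref{eq:gil} gives
\[
\big(\eta|g_{i,l}|-\tfrac14\big)_+\le\sum_{s\ge0}\big(\zeta_s-2^{-s}/16\big)_+ .
\]
Integrating \eqref{eq:gauss} and using $(e/2)^{2s}\ge(s+1)/2$, we get
\[
\E(\zeta_s-2^{-s}/16)_+\le4e^{-(s+1)/(2048\nu)} .
\]
Since $y-y^2\le1/4$, we have $W_{i-1}\le e^{(s+1)K/4}W_{\max(i_s,0)}$. The last weight is independent of $\zeta_s$, and $K/4\le1/(4096\nu)$. Taking expectations in \eqref{eq:pot},
\[
\E\Phi_i\le\Big(1+8\sum_{s\ge0}e^{-(s+1)/(4096\nu)}\Big)\max_{i'<i}\E\Phi_{i'}\le(1+2^{15}\nu)\max_{i'<i}\E\Phi_{i'} .
\]
Thus $\E\Phi_n\le2p\exp(2^{15}\nu n)$. With probability at least $1-\delta/8$, therefore, $\log\Phi_n\le2\sH_0+2^{15}\nu n$ for every $j$.

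The Gaussian element $x_l\in L^2[0,T]$ has $\E\|x_l\|^2\le T/(2\rmin)$. By Young's inequality its covariance operator has norm at most $\rmin^{-2}$. Gaussian concentration gives, with probability at least $1-\delta/8$ and for all $l$,
\[
\|x_l\|_{L^2[0,T]}\le\sqrt{T/(2\rmin)}+\sqrt{2\sH_0}/\rmin\le C\sqrt{T/\rmin}.
\]
By \eqref{eq:gil}, $\sum_ig_{i,l}^2\le CT/\rmin$. Since $W_n(l,\pm)\le\Phi_n$, we conclude that
\[
|G_l|\le\frac{2\sH_0}\eta+\frac{C\eta T}{\rmin}=\frac{2k\sH_0}{c_1\rmin}+\frac{Cc_1T}k ,
\]
where $C$ does not depend on $c_1$. Choose first $c_1$ small, and then the constant in the hypothesis large.
\end{proof}

Let $\Psi_{rj}$ be the affine function \eqref{eq:decomp} for row $r$ and $v=e_j$. The estimator solves the linear program
\[
\text{minimize }\|\beta\|_1\quad\text{subject to}\quad|\Psi_{rj}(\beta)-\beta_j|\le\lambda_0\ \text{ for all }j .
\]
It sets $\widehat\theta_{rj}=\Psi_{rj}(\beta)$. It outputs $\sign(\widehat\theta_{rj})$ if $|\widehat\theta_{rj}|>\kappa$, and $0$ otherwise.

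Let $\xi_{rj}=\int w^{(j)}\de b_r/\tau^{(j)}$. By \eqref{eq:mart}, with probability at least $1-\delta$ the following all hold: the conclusion of Proposition \ref{prop:linf}, $|\xi_{rj}|\le\lambda_0$ for all $(r,j)$, and $|\xi_{rj}|\le\lambda_1$ on the support of $\Theta$.

On this event $\Theta_r$ is feasible. So $\Delta=\beta-\Theta_r$ satisfies $\|\Delta\|_1\le2\|\Delta_{\supp(\Theta_r)}\|_1\le2k\|\Delta\|_\infty$. By \eqref{eq:decomp},
\[
\|\Delta\|_\infty\le2\lambda_0+(\eps/k)\|\Delta\|_1\le2\lambda_0+2\eps\|\Delta\|_\infty .
\]
Hence $\|\Delta\|_1\le8k\lambda_0$ and $|\widehat\theta_{rj}-\theta_{rj}|\le|\xi_{rj}|+8\eps\lambda_0$. This is at most $(1+8\eps)\lambda_0$ everywhere, and at most $(1+12\eps)\lambda_1$ on the support. By \eqref{eq:margin}, all signs are correct. \qed

\subsection{Proof of Theorem \ref{th:free}}

Condition on $x(0)$, so that it is deterministic. The main step is to estimate one linear functional when a small superset of the support is known.

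\begin{proposition}\label{prop:local}
Assume \eqref{eq:norm}. Let $U\supseteq\supp(\Theta_r)$ have size $q$, let $v\in\R^U$ be a unit vector, and let $T\ge Cq\log T$. There is a randomized statistic $\widehat\psi$, computed from $(X_0^T,r,U,v)$, such that for either sign and all $z,z'>0$,
\[
\P\Big\{\pm(\widehat\psi-\<v,\Theta_r\>)\ge z+\frac CT\sqrt{q\log T\,(q\log T+z')}\Big\}\le2e^{-z^2\tau_0/2}+2e^{-z'}+Ce^{-cT}.
\]
\end{proposition}
\begin{proof}
All vectors and matrices are restricted to $U$. Write $x=\mu+y$, where $\mu=\E x$. Let $V$, $\Gamma$ and $Y$ be the integrals over $[0,T]$ of $xx^*$, $\mu\mu^*$ and $yy^*$. The deterministic matrix $\Gamma$ may be arbitrarily large. On the other hand, $\|e^{t\Theta}\|_2\le1$ gives $\E\,\tr\,Y\le qT^2/2$. By \eqref{eq:gauss}, the event $\Omega=\{\tr\,Y\le T^4\}$ has probability at least $1-2e^{-T}$.

\emph{Step 1: the pilot.} Let $R=\Gamma+T^4I$. On $\Omega$ we have $V\preceq2R$. Fix $a$ with $\|a\|_R=1$.

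If $\|a\|_\Gamma^2\ge4/5$, then on $\Omega$ we have $\|a\|_Y^2\le1/5$, and so $\|a\|_V^2\ge1/5$. Otherwise $\|a\|_2^2\ge1/(5T^4)$. Lemma \ref{lem:ball} then gives $\|a\|_V^2\ge T\|a\|_2^2/4$ with probability at least $1-e^{-cT}$. In both cases $\|a\|_V\ge\gamma:=(20T^3)^{-1/2}$.

Take a union bound over a $\gamma/3$-net of the unit sphere of $\|\cdot\|_R$, which has at most $T^{Cq}$ points. Outside an event of probability $Ce^{-cT}$, we obtain $\Omega$ and
\begin{equation}\label{eq:V}
2R\succeq V\succeq R_0:=R/(80T^3)\succeq TI/80 .
\end{equation}
Let $\beta=V^{-1}\int x\,\de x_r$ be the least-squares estimate. Then $\beta-\Theta_r=V^{-1}M$ with $M=\int x\,\de b_r$. Averaging $\exp(\<a,M\>-\|a\|_V^2/2)$ over $a\sim{\sf N}(0,R_0^{-1})$ gives
\[
\E\Big[\det(I+R_0^{-1}V)^{-1/2}\exp\big(\tfrac12\|M\|^2_{(R_0+V)^{-1}}\big)\Big]\le1 .
\]
By Markov's inequality and \eqref{eq:V}, outside a further event of probability $e^{-z'}$,
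\begin{equation}\label{eq:pilot}
\|\beta-\Theta_r\|_V^2\le2\|M\|^2_{(R_0+V)^{-1}}\le C(q\log T+z').
\end{equation}

\emph{Step 2: the instrument.} Given a matrix $\Lambda\succ0$, put $P_i=(\Lambda+\int_0^{ih}xx^*\de t)^{-1}$ and $G_i=g_1+\dots+g_i$. Let $u_i$ point along $P_{i-1}G_{i-1}$, with $u_i=v$ if that vector vanishes. In window $i$, also switch $w$ off when the integral of $\|x\|^2_{P_{i-1}}$ over the window reaches $1$. Let $\widehat\psi_\Lambda=\Psi(\beta)$, or $0$ if this is undefined.

Suppose that $\Lambda$ is deterministic, so that $w$ is adapted. Work on the event where \eqref{eq:V} and \eqref{eq:pilot} hold and
\begin{equation}\label{eq:sandwich}
\tfrac12\Lambda_1\preceq\Lambda\preceq3\Lambda_1,\qquad\Lambda_1:=TI+T^{-8}V .
\end{equation}
Let $d_i=\min\{1,\int_{I_i}\|x\|^2_{P_{i-1}}\de t\}$. Then $\det P_{i-1}/\det P_i\ge1+d_i\ge2^{d_i}$, so
\[
\sum_id_i\le\log_2\det(I+\Lambda^{-1}V)\le Cq\log T\le\eps n .
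\]
The extra stopping rule thus acts in at most $\eps n$ windows. By Lemma \ref{lem:ball}, $\tau\ge\tau_0$ outside an event of probability $e^{-cT}$.

By \eqref{eq:blackwell}, $P_i\preceq P_{i-1}\preceq2I/T$ and Cauchy--Schwarz,
\[
\|G_i\|_{P_i}^2-\|G_{i-1}\|^2_{P_{i-1}}\le\|g_i\|^2_{P_{i-1}}\le4B^2/T+2Bd_i .
\]
Hence $\|G\|_{P_n}^2\le Cq\log T$. Also $P_n^{-1}=\Lambda+V\preceq CV$ by \eqref{eq:V} and \eqref{eq:sandwich}. With \eqref{eq:pilot}, this gives
\[
|\<G,\beta-\Theta_r\>|\le C\sqrt{q\log T\,(q\log T+z')} .
\]
Now use \eqref{eq:decomp} and \eqref{eq:mart}. The probability that \eqref{eq:sandwich} holds and $\widehat\psi_\Lambda$ deviates as in the statement is at most $e^{-z^2\tau_0/2}+e^{-z'}+Ce^{-cT}$.

\emph{Step 3: the choice of $\Lambda$.} The matrix $\Lambda_1$ depends on the whole path, so we randomize it. Write $[A,A']$ for the set of symmetric matrices between $A$ and $A'$ in the order $\preceq$. Its volume is a constant times $\det(A'-A)^{(q+1)/2}$. Draw $\Lambda$ uniformly from $[\Lambda_1,2\Lambda_1]$ and set $\widehat\psi=\widehat\psi_\Lambda$. This means that we evaluate at the drawn matrix the function of the path defined in Step 2.

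Let $\Lambda_0=TI+T^{-8}\Gamma$ and $\eps'=T^{-2}$. On $\Omega$ we have $\pm(V-\Gamma)\preceq\eps'\Gamma+(1+1/\eps')T^4I$, and therefore
\[
(1-\eps')\Lambda_0\preceq\Lambda_1\preceq(1+\eps')\Lambda_0 .
\]
So on $\Omega$ the set $[\Lambda_1,2\Lambda_1]$ lies in the deterministic set $\cK=[(1-\eps')\Lambda_0,2(1+\eps')\Lambda_0]$, and every element of $\cK$ satisfies \eqref{eq:sandwich}. The ratio of the two volumes is at most
\[
\Big(\frac{1+3\eps'}{1-\eps'}\Big)^{q(q+1)/2}\le2,
\]
because $T^2\ge8q^2$. On $\Omega$, the conditional density of $\Lambda$ given the path is thus at most twice the uniform density on $\cK$. By Fubini's theorem, the deviation probability is at most $\P(\Omega^c)$ plus twice the bound of Step 2.
\end{proof}

We now prove the theorem. For a large constant $D$, rescale with
\[
\rho=\rmax+D\tm\big(\sqrt k+k\log k/\sH\big),
\]
and use only an initial segment of length $(1+40\eps)T_\star(\rho)$. This length has the form claimed in the theorem.

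After rescaling, $T\ge\sH/\tm^2$ and $1/\tm\ge D(\sqrt k+k\log k/\sH)$. Hence $T\ge D^2k\sH$, $T\tm\ge D(\sH+k\log k)$ and $T\le(T\tm)^2$. It follows that
\begin{equation}\label{eq:small}
\frac{k\sH}T\quad\text{and}\quad\frac{k\log T+\sH}{T\tm}
\end{equation}
tend to $0$ as $D\to\infty$, uniformly in the other parameters.

Fix a row $r$. A \emph{candidate} is a vector $s\in\{0,\pm1\}^p$ with at most $k$ non-zero entries. Each unordered pair of candidates $s,s'$ plays one match. If they differ in $d$ coordinates, compute $\widehat\psi$ for
\[
U=\supp(s)\cup\supp(s'),\qquad v=\sign(s-s')/\sqrt d .
\]
Then $s$ wins if $\widehat\psi>\kappa\<v,s+s'\>$, and $s'$ wins otherwise. The estimator outputs a candidate that wins all its matches. There is at most one.

Let $s=\sign(\Theta_r)$; the case where the truth is listed second is symmetric. Proposition \ref{prop:local} applies to all matches of $s$. Consider the margin $\sqrt d\,\<v,\Theta_r-\kappa(s+s')\>$. A differing coordinate contributes $\kappa$ if it is outside $\supp(s)$, and at least $\tm-\kappa$ if it is inside. Recall that $\kappa\ge\tm-\kappa$. There are two kinds of rivals at distance $d$.
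\begin{itemize}
\item At most $(2p)^d$ rivals differ from $s$ only outside $\supp(s)$. For these take $z=\sqrt d\,\lambda_0$.
\item At most $2k(2p)^{d-1}$ rivals differ somewhere in $\supp(s)$. For these take $z=\sqrt d\,\lambda_1$.
\end{itemize}
In both cases \eqref{eq:margin} gives $\<v,\Theta_r-\kappa(s+s')\>\ge z+\eps\sqrt d\,\tm$.

Take $z'=10d\sH$. The bias term in Proposition \ref{prop:local} is at most $C\sqrt d\,(k\log T+\sH)/T$. By \eqref{eq:small}, this is less than $\eps\sqrt d\,\tm$ for large $D$. Summing over rows and rivals, the probability that the truth loses some match is at most
\[
2p\sum_{d\ge1}\Big[(2p)^de^{-d\sH_0}+2k(2p)^{d-1}e^{-d\sH_1}+(2p)^de^{-10d\sH}\Big]+Cp(2p+1)^ke^{-cT}.
\]
The first two terms of the sum contribute at most $4\sum_d(\delta/16)^d\le\delta/3$. The third contributes at most $\delta/4$. The last term is at most $\delta/4$ by \eqref{eq:small}. \qed

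\subsection{Proof of Theorem \ref{th:sym}}

Now let $h=1/(4L)$ and $\xi_i=x(ih)-x((i-1)h)$. The stationary covariance is $Q=-\Theta^{-1}/2$, so
\[
\Sigma:=\E\,\xi_i\xi_i^*=2Q(I-e^{h\Theta})=\int_0^he^{s\Theta}\de s .
\]
A stationary scalar Ornstein--Uhlenbeck process of rate $a$ satisfies
\[
{\rm Var}\int\phi\,\de x=\frac1{2\pi}\int|\widehat\phi(\omega)|^2\frac{\omega^2}{\omega^2+a^2}\,\de\omega\le\|\phi\|_{L^2}^2 .
\]
Diagonalizing $\Theta$, we see that for a unit vector $u$ the sequence $(\<u,\xi_i\>)_{i\le n}$ has covariance $\preceq hI$. By the weighted chi-square bound \cite[Lemma 1]{LM}, the average $n^{-1}\sum_i\<u,\xi_i\>^2$ is within $2h(\sqrt{z/n}+z/n)$ of its mean with probability at least $1-2e^{-z}$.

Let $\widehat\Sigma=n^{-1}\sum_i\xi_i\xi_i^*$ and $n\ge C(h\tm)^{-2}\sH$. This corresponds to $T$ of order $L\tm^{-2}\sH$. By polarization, $\|\widehat\Sigma-\Sigma\|_{\max}\le h^2\tm/32$ with probability at least $1-\delta$. Then $Z=2h^{-2}(\widehat\Sigma-hI)$ satisfies
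\[
\|Z-\Theta-\Xi(\Theta)\|_{\max}\le\frac{\tm}{16},\qquad\Xi(X):=2\sum_{j\ge2}\frac{h^{j-1}X^j}{(j+1)!}.
\]
Let $\cK$ be the polytope of symmetric matrices whose rows have $\ell_1$ norm at most $L$. For $X,X'\in\cK$ we have $\|X^j-X'^j\|_{\max}\le jL^{j-1}\|X-X'\|_{\max}$. So $\Xi$ is $\frac14$-Lipschitz on $\cK$ in this norm.

Start from $X_0=0$, and let $X_{i+1}$ be a point of $\cK$ nearest to $Z-\Xi(X_i)$ in $\|\cdot\|_{\max}$. This is a linear program, and
\[
\|X_{i+1}-\Theta\|_{\max}\le\tm/8+\tfrac12\|X_i-\Theta\|_{\max}.
\]
After $\lceil\log_2(8L/\tm)\rceil$ steps the error is below $\tm/2$. Thresholding at $\tm/2$ gives the off-diagonal signs, and the diagonal is negative. \qed

\section{Proofs of the lower bounds on the sample-complexity}

Constants are now absolute. Let $\P_\Theta$ be the law of the stationary path. By Girsanov's theorem, $\KL(\P_{\Theta'}\|\P_\Theta)$ is the divergence of the initial laws plus $\frac T2\E_{\Theta'}\|(\Theta'-\Theta)x(0)\|_2^2$.

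Suppose that $\Theta^{(0)},\dots,\Theta^{(N)}$ have distinct signed supports, and that an estimator has error at most $\delta$ on each. Some $l\ge1$ is output with probability at most $\delta/N$ under $\Theta^{(0)}$. By data processing,
\begin{equation}\label{eq:KL}
\max_l\KL(\P_{\Theta^{(l)}}\|\P_{\Theta^{(0)}})\ge\tfrac34\log(N/\delta)-\log2 .
\end{equation}

\subsection{Proof of Theorem \ref{th:lower}}

$(a)$ Take $\Theta^{(0)}=-\rmax I$ and the $N=p(p-1)$ alternatives $\Theta^{(0)}+\tm(e_ie_j^*-e_je_i^*)$, $i\ne j$. All lie in $\cA$ and have stationary covariance $I/(2\rmax)$. Each divergence equals $\tm^2T/(2\rmax)$. Since $p/\delta\ge8$, the right side of \eqref{eq:KL} is at least $5\sH/12$.

$(b)$ Fix $\gamma\in(1,3+2\sqrt2)$. Suppose that an estimator has error at most $\delta$ on $\cA$ at time $T=4\gamma\rmax\tm^{-2}\log p$. We derive a contradiction for large $p$.

Choose $q=\lfloor p/2\rfloor$ sources and $q$ other vertices as targets. Let $\cM_N$ be the set of matchings with $N$ edges from sources to targets, and take $N=\lfloor q/2\rfloor$. Then
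\[
|\cM_N|/|\cM_{N-1}|=(q-N+1)^2/N\ge N .
\]
To a matching $E$ associate the matrix
\[
-aI+\tm\sum_{(j,r)\in E}e_re_j^*,\qquad a=\rmax-\tm/2 .
\]
It lies in $\cA$ for large $p$. Let $\widehat E$ be the estimated matching. The error bound on $\cM_{N-1}$ gives
\[
\sum_{E\in\cM_N}\sum_{e\in E}\P_{E-e}\{\widehat E=E\}\le\delta|\cM_{N-1}| .
\]
Put $Z_e=\de\P_{E-e}/\de\P_E$. Some $E\in\cM_N$ then has $\E_E[\mathbf 1\{\widehat E=E\}\sum_eZ_e]\le\delta/N$. Since $\P_E\{\widehat E\neq E\}\le\delta$, Markov's inequality gives
\begin{equation}\label{eq:maxZ}
\P_E\{\max_eZ_e\ge1/N\}\le2\delta\le1/2 .
\end{equation}
Under $\P_E$ the variables $Z_e$ are independent and identically distributed. For $e=(j,r)$,
\[
\log Z_e=\chi-\tm\int_0^Tx_j\,\de b_r-\frac{\tm^2}2\int_0^Tx_j^2\,\de t ,
\]
where $\chi$ is the log-ratio of the initial densities of $(x_j,x_r)$. We have $\chi=o_P(1)$, because $\tm/a\to0$. We also have $\frac12\tm^2\int x_j^2=(\gamma+o_P(1))\log p$, because $aT\to\infty$.

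Given the path $x_j$ and $x_r(0)$, the middle term is centered Gaussian with variance $\tm^2\int x_j^2$. Therefore
\[
\P_E\{Z_e\ge1/N\}\ge p^{-(\gamma-1)^2/(4\gamma)-o(1)} .
\]
Since $(\gamma-1)^2<4\gamma$ and $N\asymp p$, the probability in \eqref{eq:maxZ} tends to $1$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{th:lap}}

$(a)$ The upper bound is Theorem \ref{th:sym} with $L=m+2k$ and $\tm=1$.

For the lower bound, let $\mathcal G$ consist of $\lfloor p/(k+1)\rfloor$ disjoint cliques of size $k+1$ and isolated vertices. It has $N\ge\max\{3,p/2\}$ edges. Each alternative deletes one edge $\{i,j\}$. This changes only the eigenvalue in the direction $e_i-e_j$, from $-a$ to $-a'$, where $a=m+k+1$ and $a'=a-2$. The divergence is
\[
\frac12\Big(\frac a{a'}-1-\log\frac a{a'}\Big)+\frac T{a'}\le0.46+\frac{2T}{m+k} .
\]
Since $N/\delta\ge12$, \eqref{eq:KL} gives $T\ge\frac18(m+k)\log(N/\delta)\ge\frac1{16}(m+k)\sH$.

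$(b)$ Let $\mathcal G$ consist of $\lfloor p/3\rfloor$ disjoint paths on three vertices, and isolated vertices. Fix $K\ge1$, put $T=K/m^2$ and let $m\to0$.

Consider one path $1-2-3$ and row $1$. Its support is $S=\{1,2\}$, with signs $s=(-1,1)$. Define
\[
\hQ=\frac1T\int xx^*\de t,\qquad \hG=\frac1T\int x\,\de b_1,\qquad
\beta=\hQ_{SS}^{-1}\hQ_{S3},\qquad g=\hG_3-\<\beta,\hG_S\>.
\]
If a minimizer of \eqref{eq:rls} has the correct signs, its optimality conditions give $|g+\lambda\<\beta,s\>|\le\lambda$. So $\rls$ fails for every $\lambda\ge0$ on the event $\{\<\beta,s\>\ge1,\ g>0\}$.

Since $Q^{-1}=-2\Theta$, the residual $\zeta=x_3-x_2/(1+m)$ is uncorrelated with $x_S$ at equal times. It is a multiple of $(\Theta x)_3$, so its spectral density is bounded uniformly in $m$. For jointly stationary centered Gaussian processes $\phi_1,\phi_2$, where $\phi_1$ has spectral density at most $A$,
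\begin{equation}\label{eq:var}
{\rm Var}\int_0^T\phi_1\phi_2\,\de t\le2AT\,\E\phi_2^2 .
\end{equation}
Let $\tilde x=Q_{SS}^{-1/2}x_S$. Its correlations decay at least as $e^{-m|t|}$ and $mT\to\infty$, so $T^{-1}\int\tilde x\tilde x^*\to I$ in probability. Both $T^{-1/2}\int\tilde x\zeta\,\de t$ and $T^{-1/2}\int\tilde x\,\de b_1$ are bounded in $L^2$, and $Q_{SS}^{-1}$ is bounded. With $\psi=\<s,Q_{SS}^{-1}x_S\>$, it follows that
\[
\sqrt T(\<\beta,s\>-1)=-\sqrt K+\frac1{\sqrt T}\int\psi\zeta\,\de t+o_P(1),\qquad
\sqrt Tg=\frac1{\sqrt T}\int\zeta\,\de b_1+o_P(1).
\]

Put $y_1=x_1-x_2$ and $y_3=x_3-x_2$. This pair is an Ornstein--Uhlenbeck process that stays non-degenerate and rapidly mixing as $m\to0$. A Schur complement gives $Q_{SS}^{-1}s=(-4,4)+O(m)$. So $\psi+4y_1$ and $\zeta-y_3$ are linear forms in $x$ with coefficients $O(m)$, and have variance $O(m)$. As $\E\psi\zeta=0$, \eqref{eq:var} lets us replace $\psi\zeta$ by $-4(y_1y_3-\E y_1y_3)$.

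The generator maps $F=y_1y_3-(y_1^2+y_3^2)/4$ to $-3y_1y_3-2mF$. By It\^o's formula, the two random terms above equal
\[
-\frac4{3\sqrt T}\int\<\nabla_xF,\de b\>+o_P(1)\qquad\text{and}\qquad\frac1{\sqrt T}\int y_3\,\de b_1+o_P(1).
\]
By the martingale central limit theorem, they converge jointly to a centered Gaussian pair $(Z_1,Z_2)$ whose law does not depend on $K$. This law is non-degenerate, because only the first martingale involves $b_3$.

The failure event thus has limiting probability $\P\{Z_1>\sqrt K,\ Z_2>0\}\ge e^{-CK}$. The paths are independent. For $K=\log p/(2C)$, the limit superior of the success probability is at most $(1-p^{-1/2})^{\lfloor p/3\rfloor}$. This is less than $3/4$ for large $p$. \qed

\subsection{Proof of Theorem \ref{th:mimic}}

Rescale so that $\tm=1$. Let $N=\lfloor(k-2)/4\rfloor$ and $T=cN^{3/4}$, with $c$ small and then $N$ large. We construct two ensembles that differ in one entry of the support, and whose path laws are at total variation distance less than $1/2$. No estimator can then have error at most $1/4$ on both.

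\emph{Step 1: the ensembles.} Let $\sJ$ be the rotation of $\R^2$ by a right angle. Put
\[
\omega_l=\frac{\pi(l-1/2)}T,\qquad s_l^2=\frac{16}{T(\omega_l^2+9)} .
\]
The partial fraction expansion of $\tanh$ gives $\sum_{l\ge1}s_l^2=\frac83\tanh(3T)<3$.

Let $\Theta_-$ be the drift of the following system, with $y\in\R$ and $\xi_l\in\R^2$:
\[
\de y=\Big(-ay+\sum_{l\le N}\<c_l,\xi_l\>\Big)\de t+\de b_0,\qquad
\de\xi_l=(-\rho_lI+\omega_l\sJ)\xi_l\,\de t+\de b_l .
\]
Here $\rho_l=\varrho e^{-2U_l}$, with $U_l$ uniform on $[0,M]$. In ensemble 0, $a=3$ and $c_l=0$. In ensemble 1, $a=5$ and $c_l=\sqrt{2\rho_l}\,s_ln_l$, with $n_l$ uniform on the unit circle. All the $U_l$ and $n_l$ are independent.

Since $\sum_l\|c_l\|_2^2/(4\rho_l)<a$, the symmetric part of $\Theta_-$ is negative definite. For small $\varrho$ its norm is at most $6$.

To meet condition $(ii)$, we double the system. Let $\Theta_+=-3I+A$, where $A$ is antisymmetric. The row of $A$ indexed by $y$ has all off-diagonal entries equal to $3$. The block of $A$ indexed by $\xi_l$ is $(\omega_l+2)\sJ$, and entries linking different oscillators vanish. Set
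\[
\Theta=\frac12\begin{pmatrix}\Theta_++\Theta_-&\Theta_+-\Theta_-\\ \Theta_+-\Theta_-&\Theta_++\Theta_-\end{pmatrix}.
\]
This matrix has size $4N+2\le k$; pad it with $-I$ to size $p$. For small $\varrho$, all its non-zero entries have size at least $1$. The $(y,y)$ entry of the off-diagonal block is $0$ in ensemble 0 and $1$ in ensemble 1.

A fixed orthogonal change of variables turns $\Theta$ into ${\rm diag}(\Theta_+,\Theta_-)$. So $\|\Theta\|_2\le3\sqrt{2N}+\omega_N+6\le3\sqrt k$ for large $k$. By compactness, both ensembles lie in $\cA$ for small enough $\rmin$. The $\Theta_+$ component is independent of the rest and has the same law in both ensembles. It remains to compare the laws of $(y,\xi)$.

\emph{Step 2: the oscillators carry no information.} Let $g_l=\sqrt{2\rho_l}\,\xi_l(0)$; these are independent standard Gaussian vectors. Consider the reference model in which $\xi_l$ evolves from $\xi_l(0)$ without damping, and $y$ is the stationary solution with input $\sum_l\<c_l,e^{\omega_lt\sJ}\xi_l(0)\>$.

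As $\varrho\to0$, the drifts of the two models differ by a quantity that tends to $0$ in $L^2$. The Gaussian laws of $(y(0),g)$ in the two models have the same non-degenerate limit. By Girsanov's theorem and Pinsker's inequality, the total variation distance between the models tends to $0$.

Take the reference model for ensemble 1. Write $n_l=O_le_1$, with $O_l$ a uniform rotation. Then $g_l'=O_l^{-1}g_l$ is standard Gaussian and independent of $O_l$. The input to $y$ is $\sum_ls_l\<e_1,e^{\omega_lt\sJ}g_l'\>$, and
\[
\xi_l(0)=e^{U_l}O_lg_l'/\sqrt{2\varrho}.
\]
Given $g'$, the vector $\xi_l(0)$ has uniform direction. Its log-modulus is uniform on an interval of length $M$, shifted by $\log\|g_l'\|_2$. So $(y,\xi)$ is within total variation distance $O(N/M)$ of the product of its marginals. In ensemble 0, $y$ and $\xi$ are independent, and $\xi$ has the same marginal.

Taking $M$ large and then $\varrho$ small, it suffices to show that the two laws of $y$ are at distance at most $1/4$.

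\emph{Step 3: the imitation.} Let $K_a(t)=e^{-a|t|}/(2a)$ and $r=K_3-K_5$. The Fourier transform of $r$ is
\[
f(\omega)=\frac{16}{(\omega^2+9)(\omega^2+25)} .
\]
In the reference models, $y$ is a centered Gaussian process. Its covariance is $K_3(t)$ in ensemble 0, and $K_5(t)+T^{-1}\sum_{l\le N}f(\omega_l)\cos\omega_lt$ in ensemble 1. By Poisson summation, the difference of these covariances is
\[
D(t)=\frac1T\sum_{l>N}f(\omega_l)\cos\omega_lt-\sum_{j\ne0}(-1)^jr(t+2Tj).
\]
The Cameron--Martin space $\mathcal H$ of $K_3$ on $[0,T]$ has squared norm $6\phi(0)^2+\int(\phi'+3\phi)^2$. For $T\ge1$ this is at most $C\|\phi\|_{H^1}^2$. By Parseval's identity on $[-T,T]$,
\[
\|D(t-t')\|^2_{\mathcal H\otimes\mathcal H}\le CT\|D\|^2_{H^2[-T,T]}\le C\sum_{l>N}\omega_l^{-4}+CT^2e^{-6T}\le\frac{CT^4}{N^3}+CT^2e^{-6T}.
\]
This is at most $1/4$ for small $c$ and large $N$.

Let $\sigma_i$ be the eigenvalues of this kernel as an operator on $\mathcal H$, so that $\sum_i\sigma_i^2\le1/4$. The divergence between the two Gaussian laws is
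\[
\frac12\sum_i\big(-\sigma_i-\log(1-\sigma_i)\big)\le\frac12\sum_i\sigma_i^2\le\frac18 .
\]
Pinsker's inequality bounds their distance by $1/4$. \qed

\end{document}
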